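\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Berry--Esseen theorem for random walks in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk in $\R^d$ whose steps are independent copies of a centered vector $X$ with identity covariance. We show that the probability of staying in an open convex set for $n$ steps and ending in a second convex set differs from its Brownian counterpart by at most
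$C\,d^{1/4}\min\{\E|X|^3,(\E|X|^4)^{1/2}\}/\sqrt n$,
where $C$ is universal. The domain may be unbounded and may have corners, and the starting point is arbitrary. Three moments suffice, and the order $n^{-1/2}$ is optimal. The factor $d^{1/4}$ enters only through a bound on the density of the Brownian exit time.
\end{abstract}

\section{Introduction}

The boundary problem for a random walk is to estimate the error made when its probability of remaining in a region is replaced by that of Brownian motion. On the line, three moments give an error of the Berry--Esseen order $n^{-1/2}$. We ask whether this order holds in $\R^d$ uniformly over all convex regions, and how the constant depends on $d$.

Let $X,X_1,X_2,\ldots$ be independent and identically distributed in $\R^d$, with
\begin{equation}
\label{eq.norm}
\E X=0,\qquad \operatorname{Cov}(X)=I_d,\qquad \E|X|^3<\infty .
\end{equation}
Set
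$$
\kappa:=\min\bigl\{\E|X|^3,\ (\E|X|^4)^{1/2}\bigr\},
$$
so that $d\le\kappa<\infty$. Under $\P_x$, let $S_k:=x+X_1+\cdots+X_k$, and let $B$ be a standard Brownian motion started at $x$. For an open convex set $C$ and $x\in C$, define
$$
\tau:=\inf\{k\ge0:S_k\notin C\},\qquad T:=\inf\{t\ge0:B_t\notin C\}.
$$
Let $\Lambda=\Lambda(C,x)$ be the least number $\Lambda\ge1$ such that
\begin{equation}
\label{eq.Lambda}
\P_x(s<T\le t)\le\Lambda\log(t/s)\qquad(0<s<t).
\end{equation}

\begin{theorem}[Berry--Esseen bound with a convex boundary]
\label{thm.main}
There is a universal constant $C_0$ with the following property. If \eqref{eq.norm} holds, $C\subseteq\R^d$ is open and convex, $x\in C$, $A\subseteq\R^d$ is convex and Borel, and $n\ge1$, then
$$
\bigl|\P_x(\tau>n,\ S_n\in A)-\P_x(T>n,\ B_n\in A)\bigr|
\le C_0\,\kappa\sqrt{\frac{\Lambda}{n}}.
$$
Moreover, $\Lambda\le3\sqrt d$ for every $C$ and $x$.
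\end{theorem}

Taking for $C$ a rescaled sublevel set gives the following consequence.

\begin{corollary}[Maxima of partial sums]
Under \eqref{eq.norm}, every convex function $\phi:\R^d\to\R$, and in particular every norm, satisfies
$$
\sup_{a\in\R}\left|\P_0\Bigl(\max_{0\le k\le n}\phi\bigl(S_k/\sqrt n\bigr)<a\Bigr)
-\P_0\Bigl(\max_{0\le t\le1}\phi(B_t)<a\Bigr)\right|
\le\frac{2C_0\,d^{1/4}\kappa}{\sqrt n}.
$$
\end{corollary}

The order in $n$ cannot be improved, even for Gaussian steps. Indeed, let $C$ be a half-space and let $x$ approach its boundary. Then $\P_x(T>n)\to0$, whereas $\P_x(\tau>n)\ge\binom{2n}{n}4^{-n}\ge1/(2\sqrt n)$ by Sparre Andersen's formula. If $\E|X|^4=O(d^2)$, the bound of Theorem~\ref{thm.main} is $O(d^{5/4}/\sqrt n)$. We do not know whether the factor $\sqrt\Lambda$ can be removed, and we do not treat domains that move with time.

\subsection{Background and related work}

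For $d=1$, Nagaev \cite{Nag70} proved the rate $n^{-1/2}$ under three moments, also for Lipschitz moving boundaries. Sakhanenko \cite{Sak74} obtained linear dependence on the third moment.

In higher dimensions, the general approach has been to couple the whole path with Brownian motion. With three moments, this yields the order $n^{-1/8}$ in the Prokhorov distance; see Borovkov \cite{Bor73} and, for vectors, Gorodetskii \cite{Gor75}. With exponential moments, the multivariate Koml\'os--Major--Tusn\'ady theorems of Einmahl \cite{Ein89} and Zaitsev \cite{Zai98} yield $n^{-1/2}\log n$. More is known in special situations. Gobet \cite{Gob00} obtained the order $n^{-1/2}$ for Euler schemes with Gaussian increments killed on leaving a smooth domain. Denisov and Wachtel \cite{DW15} found the asymptotics of survival probabilities in a fixed cone, by summing one-step errors of a Brownian harmonic function along the walk. We know of no earlier bound of order $n^{-1/2}$ that is uniform over convex domains, even for $d=2$ and bounded steps.

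Without a boundary, Bentkus \cite{Ben03} proved the bound $400d^{1/4}\E|X|^3/\sqrt n$. Ling \cite{Lin26} recently removed the factor $d^{1/4}$, with constant $980$. Zhilova \cite[Theorem~1.1]{Zhi26} proved the dimension-free bound $16.88(\E|X|^4/n)^{1/2}$. We use these two results in the following form.

\begin{theorem}[\cite{Lin26,Zhi26}]
\label{thm.static}
Under \eqref{eq.norm}, for all $m\ge1$, $y\in\R^d$, and convex Borel sets $A$,
$$
|\P_y(S_m\in A)-\P_y(B_m\in A)|\le980\,\kappa/\sqrt m.
$$
\end{theorem}

Theorem~\ref{thm.static} is the case $C=\R^d$, $\Lambda=1$ of Theorem~\ref{thm.main}, up to the value of the constant. Besides using this inequality, our proof resembles that of \cite{Lin26} in its layered structure. There, one smoothing width is replaced by a family of widths attached to nested layers. Derivatives are moved to the Gaussian kernel at the scale of each layer, and the cubic term is summed over the layers by Cauchy--Schwarz against an energy bound. In \cite{Lin26} the layers come from spectral subspaces of truncated covariances. Here they come from the level sets of a concave function that measures depth in $C$ by Gaussian probability.

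Estimating the cubic term separately on each of our layers would lose a factor $\log n$. The energy bound that prevents this loss uses the sign of the mean curvature of $\partial C$, as in Kadlec's proof of $H^2$ regularity on convex domains \cite{Kad64}; see also \cite[Chapter~3]{Gri85}.

\subsection{Organization of the paper}

Section~\ref{sec.depth} introduces the depth function and proves dimension-free derivative bounds for solutions of the heat equation. Section~\ref{sec.energy} contains the energy estimates and bounds the Brownian potential of the cubic term. Section~\ref{sec.window} compares the walk with Brownian motion on one time window, and Section~\ref{sec.sum} sums over windows. Theorem~\ref{thm.main} is proved in Section~\ref{sec.proof}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt norm and inner product of tensors. The vector $Z$ is standard Gaussian, $\Phi$ is the standard normal distribution function, and $P_sg(y):=\E g(y+\sqrt sZ)$. A function is \emph{caloric} if it is smooth and solves $\partial_tv=\frac12\Delta v$. The filtration of the walk is $(\mathcal F_k)$. The letter $c$ and the constants in $O(\cdot)$ are universal, and their values may vary. In view of Theorem~\ref{thm.static}, we assume $C\ne\R^d$. We set
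$$
R_0:=8\cdot980\,\kappa .
$$

\section{Gaussian depth and nested layers}
\label{sec.depth}

Define the \emph{depth} of $y\in C$ by
$$
\varrho(y):=\sup\{r>0:\P(y+rZ\in C)\ge3/4\},
$$
and put $\varrho:=0$ outside $C$. As $r$ increases, $\P(y+rZ\in C)$ decreases continuously from $1$ to a limit at most $1/2$. Hence $0<\varrho(y)<\infty$, and
\begin{equation}
\label{eq.depth}
\P(y+rZ\in C)\le3/4\quad\text{for }r\ge\varrho(y),\ \text{with equality at }r=\varrho(y).
\end{equation}
The depth may be smaller than the distance to the boundary by a factor of order $\sqrt d$, as it is at the center of a ball.

\begin{lemma}[Depth]
\label{lem.depth}
Let $y\in C$ and $C_y:=y+\frac12(C-y)$.
\begin{enumerate}
\item[(a)] The function $\varrho$ is concave on $C$, and $\operatorname{dist}(y,\partial C)\ge\varrho(y)/2$.
\item[(b)] We have $\varrho\ge\varrho(y)/2$ on $C_y$. The set $C_y$ contains the open ball of radius $\varrho(y)/4$ about $y$, and the depth of $y$ relative to $C_y$ is $\varrho(y)/2$.
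\item[(c)] There is $\xi$ with $|\xi|\le2$ such that $\varrho(z)\le(\varrho(y)+\langle\xi,z-y\rangle)_+$ for all $z\in\R^d$.
\item[(d)] For $s>0$, $\P_y(T\le s)\le2\exp(-\varrho(y)^2/(8s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0,y_1\in C$ and $r_i:=\varrho(y_i)$. Put $\bar y:=(1-\theta)y_0+\theta y_1$ and $\bar r:=(1-\theta)r_0+\theta r_1$, where $0<\theta<1$. Convexity of $C$ gives
$$
\frac{C-\bar y}{\bar r}
=\frac{(1-\theta)r_0}{\bar r}\,\frac{C-y_0}{r_0}
+\frac{\theta r_1}{\bar r}\,\frac{C-y_1}{r_1}.
$$
By log-concavity of Gaussian measure, this set has measure at least $3/4$. Thus $\varrho(\bar y)\ge\bar r$. A nearest supporting hyperplane gives $3/4\le\Phi(\operatorname{dist}(y,\partial C)/\varrho(y))$. Since $\Phi(1/2)<3/4$, this proves (a). Part (b) follows from (a) and scaling.

For (c), let $\xi$ be a supergradient of $\varrho|_C$ at $y$. Moving from $y$ in the direction $-\xi$ and using $\varrho\ge0$, we get $|\xi|\operatorname{dist}(y,\partial C)\le\varrho(y)$. Hence $|\xi|\le2$.

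For (d), put $a:=\varrho(y)/\sqrt s$. We may assume $a\ge1$. The convex set $Q:=(C-y)/\varrho(y)$ has Gaussian measure $3/4$ and contains the open ball of radius $1/2$. Therefore $aQ=Q+(a-1)Q$ contains the $(a-1)/2$-neighborhood of $Q$. The Gaussian isoperimetric inequality \cite{Bor75} gives
$$
\P_y(B_s\notin C)=\P(Z\notin aQ)\le1-\Phi(a/2)\le e^{-a^2/8}.
$$
The strong Markov property and a supporting hyperplane at $B_T$ give $\P_y(T\le s)\le2\P_y(B_s\notin C)$.
\end{proof}

\begin{lemma}[Exit from a Layer]
\label{lem.exit}
If $m\ge R_0^2$ is an integer and $\varrho(y)\le\sqrt m$, then $\P_y(\tau\le m)\ge1/8$. Consequently, for all $k\ge0$ and $R\ge R_0$,
\begin{align}
\P_x\bigl(\tau>k,\ \varrho(S_k)\le\sqrt m\bigr)&\le8\,\P_x(k<\tau\le k+m),
\label{eq.kill}\\
\E_x\#\{k<\tau:\varrho(S_k)\le R\}&\le16R^2.
\label{eq.occupation}
\end{align}
\end{lemma}

\begin{proof}
Theorem~\ref{thm.static} and \eqref{eq.depth} give $\P_y(S_m\in C)\le3/4+1/8$. The Markov property yields \eqref{eq.kill}. Summing it over $k$ with $m:=\lceil R^2\rceil$ bounds the left side of \eqref{eq.occupation} by $8m$.
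\end{proof}

\begin{lemma}[Interior Derivatives]
\label{lem.deriv}
Let $y\in C$ and $0<r\le\varrho(y)$. Let $v$ be a scalar or vector-valued caloric function on $[t-r^2,t]\times C$ with $|v|\le M$. Then
$$
\|\nabla^jv(t,y)\|\le cMr^{-j}\qquad(1\le j\le4).
$$
\end{lemma}

\begin{proof}
Bessel's inequality for Hermite polynomials gives, for bounded $g$,
\begin{equation}
\label{eq.hermite}
\|\nabla^jP_sg(y)\|\le\sqrt{j!}\,s^{-j/2}\bigl(\E|g(y+\sqrt sZ)|^2\bigr)^{1/2}.
\end{equation}
Extend $v$ by zero outside $C$, and put $V_s:=P_s[v(t-s,\cdot)]$ for $0<s\le r^2$. Then
$$
V_s-V_{s/2}=P_{s/2}g_s,\qquad g_s:=P_{s/2}[v(t-s,\cdot)]-v(t-s/2,\cdot).
$$
Optional stopping gives $|g_s(z)|\le2M\P_z(T\le s/2)$ for $z\in C$. The same bound is trivial for $z\notin C$, where $T=0$. By the Markov property and Lemma~\ref{lem.depth}(d),
$$
\E_y|g_s(B_{s/2})|^2\le4M^2\P_y(T\le s)\le8M^2e^{-r^2/(8s)}.
$$
Since $v$ is bounded and is smooth near $(t,y)$, we have $\nabla^jV_s(y)\to\nabla^jv(t,y)$ as $s\to0$. Telescoping over $s=2^{-i}r^2$ and applying \eqref{eq.hermite} to each term,
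$$
\|\nabla^jv(t,y)\|\le cMr^{-j}\Bigl(1+\sum_{i\ge0}2^{ij/2}e^{-2^i/16}\Bigr).
\qedhere
$$
\end{proof}

\section{Energy estimates and the cubic potential}
\label{sec.energy}

In this section $C$ is bounded and has smooth boundary. None of the constants depends on these assumptions. Fix a Borel function $f:\R^d\to[0,1]$ and put
\begin{equation}
\label{eq.u}
u(t,y):=\E_y[f(B_t);\,T>t].
\end{equation}
This function is caloric in $C$, smooth on $(0,\infty)\times\overline C$, and zero outside $C$.

\begin{lemma}[Gradient Bound]
\label{lem.gradient}
The function $u(t,\cdot)$ is $t^{-1/2}$-Lipschitz on $\R^d$, and $u(t,y)\le3\varrho(y)/\sqrt t$.
\end{lemma}

\begin{proof}
Comparison with a supporting half-space gives $u(t,y)\le\sqrt{2/(\pi t)}\operatorname{dist}(y,\partial C)$. Thus $t|\nabla u|^2\le1$ on $\partial C$. For $t>\varepsilon>0$,
$$
\bigl(\partial_t-\tfrac12\Delta\bigr)\bigl[(t-\varepsilon)|\nabla u|^2+u^2\bigr]
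=-(t-\varepsilon)\|\nabla^2u\|^2\le0.
$$
By the maximum principle, the bracket is at most $1$. Letting $\varepsilon\to0$ proves the first assertion.

For the second, we may assume that $r:=\varrho(y)$ satisfies $0<r^2\le t/2$. Put $\phi(z):=u(t-r^2,y+rz)$. The Markov property gives $u(t,y)\le\E\phi(Z)$. By \eqref{eq.depth}, $\phi(Z)=0$ with probability at least $1/4$. The Gaussian Poincar\'e inequality now yields
$$
\tfrac14(\E\phi(Z))^2\le\operatorname{Var}\phi(Z)\le2r^2/t.
\qedhere
$$
\end{proof}

Fix $y\in C$. Let $p_s$ be the density of $B_s$ under $\P_y$, and write the density of the killed motion as $q_sp_s$. Then $0\le q_s\le1$, and $q_s$ is smooth on $\overline C$ and vanishes on $\partial C$.

\begin{lemma}[Two Energies]
\label{lem.energy}
For $0<a<b<t$,
$$
\int_a^b\!\!\int_C|\nabla q_s|^2p_s\,dz\,ds\le1,
\qquad
\int_a^b\!\!\int_C\|\nabla^2u(t-s,z)\|^2p_s\,dz\,ds\le\frac1{t-b}.
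$$
\end{lemma}

\begin{proof}
Both $p_s$ and $q_sp_s$ are caloric, so $(\partial_s-\frac12\Delta)(q_s^2p_s)=-|\nabla q_s|^2p_s$. The gradient of $q_s^2p_s$ vanishes on $\partial C$, and $0\le\int_Cq_s^2p_s\le1$. Integration proves the first inequality.

Put $\psi(s,z):=|\nabla u(t-s,z)|^2-(t-b)^{-1}$. By Lemma~\ref{lem.gradient}, $-(t-b)^{-1}\le\psi\le0$ for $s\le b$. Let $\nu$ be the outer normal of $\partial C$. Since $\partial_s\psi+\frac12\Delta\psi=\|\nabla^2u\|^2$, Green's formula gives
\begin{equation}
\label{eq.green}
\frac{d}{ds}\int_C\psi p_s
=\int_C\|\nabla^2u\|^2p_s+\frac12\int_{\partial C}\bigl(\psi\,\partial_\nu p_s-p_s\,\partial_\nu\psi\bigr).
\end{equation}
On $\partial C$, convexity gives $\langle z-y,\nu\rangle\ge0$, and hence $\partial_\nu p_s\le0$. Let $H\ge0$ be the sum of the principal curvatures. Since $u=0$ on $\partial C$ at all times, we have there
$$
\nabla u=u_\nu\nu,\qquad 0=2\partial_tu=\Delta u=u_{\nu\nu}+Hu_\nu.
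$$
Thus $\partial_\nu\psi=2u_\nu u_{\nu\nu}=-2Hu_\nu^2\le0$. The boundary integral in \eqref{eq.green} is therefore nonnegative. Integrating over $[a,b]$ proves the second inequality.
\end{proof}

\begin{lemma}[Exit-Time Density]
\label{lem.density}
For $f=1$, we have $-\partial_tu(t,y)\le3\sqrt d/t$.
\end{lemma}

\begin{proof}
For $t/4\le s\le t/2$, the semigroup property, integration by parts, and Lemma~\ref{lem.gradient} give
$$
-\partial_tu(t,y)=\frac12\int_C\langle\nabla(q_sp_s),\nabla u(t-s,\cdot)\rangle
\le\frac1{\sqrt{2t}}\Bigl(\int_C|\nabla q_s|p_s+\sqrt{d/s}\Bigr).
$$
Average over $s$. By Lemma~\ref{lem.energy} and Cauchy--Schwarz, the average of the last integral is at most $2/\sqrt t$.
\end{proof}

\subsection{The cubic potential}

Fix $\ell>0$ and set $r(y):=\min\{\varrho(y),\sqrt\ell\}$. Apply Lemma~\ref{lem.deriv} to $\nabla u$ with radius $r(y)/2$. Together with Lemma~\ref{lem.gradient}, this gives
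\begin{equation}
\label{eq.uderiv}
\|\nabla^ju(t,y)\|\le c\,\ell^{-1/2}r(y)^{1-j}
\qquad(t\ge\ell/2,\ y\in C,\ 1\le j\le5).
\end{equation}
For a $3$-tensor $\Theta$ with $\|\Theta\|\le1$, define the caloric function
\begin{equation}
\label{eq.g}
g:=\langle\Theta,\nabla^3u\rangle .
\end{equation}
By \eqref{eq.uderiv} alone, each dyadic layer of depth could contribute $c\ell^{-1/2}$ to the integral of $g$ along a path. The next lemma gives this bound for all layers together.

\begin{lemma}[Cubic Potential]
\label{lem.potential}
For $y\in C$, $a\ge0$, and $\ell/2\le t-a\le t\le2\ell$,
$$
\Bigl|\E_y\int_0^{a\wedge T}g(t-s,B_s)\,ds\Bigr|\le c\,\ell^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $M$ be the supremum of the left side over all admissible $y,a,t$. It is finite because $u$ is smooth up to the boundary. Fix $y,a,t$, and split the time integral at
$$
a_1:=a\wedge\frac{\varrho(y)^2}{100},\qquad a_2:=a\wedge\varrho(y)^2.
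$$

First consider $[0,a_1]$. Let $T'$ be the exit time from $C_y$. On $C_y$, Lemma~\ref{lem.depth}(b) and \eqref{eq.uderiv} give $|g|\le c\ell^{-1/2}r(y)^{-2}$. Since $a_1\le2r(y)^2$, the integral up to $a_1\wedge T'$ is at most $c\ell^{-1/2}$ in absolute value. By the strong Markov property and Lemma~\ref{lem.depth}(d) for $C_y$, the rest of this interval contributes at most
$$
M\,\P_y(T'\le a_1)\le2e^{-100/32}M\le M/8.
$$

Next consider $[a_1,a_2]$. If $a_1<a_2$, then $a_2/a_1\le100$. Let $\Theta[\zeta]$ denote the matrix obtained by contracting the first index of $\Theta$ with $\zeta$. Since $q_s$ vanishes on $\partial C$,
$$
\int_Cq_sp_s\,g
=-\int_C\Bigl\langle\Theta[\nabla q_s]-q_s\Theta\Bigl[\frac{z-y}{s}\Bigr],\ \nabla^2u\Bigr\rangle p_s\,dz .
$$
We have $\|\Theta[\nabla q_s]\|\le|\nabla q_s|$ and $\int_{\R^d}\|\Theta[(z-y)/s]\|^2p_s\,dz=\|\Theta\|^2/s$. By Cauchy--Schwarz and Lemma~\ref{lem.energy}, this interval contributes at most $(1+\sqrt{\log100})\sqrt{2/\ell}$.

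Finally, $[a_2,a]$ contributes only when $a_2=\varrho(y)^2$. By the Markov property and \eqref{eq.depth}, its contribution is at most $M\P_y(T>\varrho(y)^2)\le3M/4$. Altogether, $M\le\frac78M+c\ell^{-1/2}$.
\end{proof}

For $\ell/2\le t\le2\ell$, define
$$
w(t,y):=\E_y\int_0^{(t-\ell/2)\wedge T}g(t-s,B_s)\,ds .
$$
This function vanishes outside $C$. For $t>\ell/2$, it is smooth in $C$ and solves $\partial_tw=\frac12\Delta w+g$.

\begin{lemma}[Derivatives of the Potential]
\label{lem.wderiv}
For $\ell\le t\le2\ell$, $y\in C$, and $0\le j\le4$,
$$
\|\nabla^jw(t,y)\|\le c\,\ell^{-1/2}r(y)^{-j},\qquad
|\partial_t^2w(t,y)|\le c\,d\,\ell^{-1/2}r(y)^{-4}.
$$
\end{lemma}

\begin{proof}
The case $j=0$ is Lemma~\ref{lem.potential}. The function $(s,z)\mapsto w(s,z)-(s-t)g(s,z)$ is caloric and agrees with $w$ at $s=t$. It is bounded by $c\ell^{-1/2}$ on $[t-r(y)^2/4,t]\times C_y$. Apply Lemma~\ref{lem.deriv} in the domain $C_y$ with radius $r(y)/2$. For the last assertion, use $\partial_t^2w=\frac14\Delta^2w+\Delta g$, the inequality $|\Delta^2w|\le d\|\nabla^4w\|$, and \eqref{eq.uderiv} with $j=5$.
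\end{proof}

\section{Replacement on one time window}
\label{sec.window}

We now pass from Brownian motion to the walk. Put $R_j:=2^jR_0$, and divide the steps into the classes
$$
J_0:=\{|X|\le R_0\},\qquad J_j:=\{R_{j-1}<|X|\le R_j\}\quad(j\ge1).
$$
Set $\Theta_j:=\E[X^{\otimes3};J_j]$. Then
\begin{equation}
\label{eq.moments}
\E[|X|^4;J_0]\le\kappa R_0,\qquad
\E[|X|^3;J_0^c]\le\kappa,\qquad
\sum_{j\ge0}\|\Theta_j\|\le2\kappa .
\end{equation}
These bounds are immediate when $\kappa=\E|X|^3$. When $\kappa^2=\E|X|^4$, the first two follow from $R_0\ge\kappa$. The coordinates $X^{(a)}$ are orthonormal in $L^2$, so Bessel's inequality gives $\|\Theta_0\|^2\le\sum_{a,b}\E(X^{(a)}X^{(b)})^2=\kappa^2$. The third bound follows.

\begin{lemma}[One Step]
\label{lem.step}
Let $r\ge R_0$. Suppose that $|\phi|\le M$ on $\R^d$, and that $\|\nabla^j\phi\|\le Mr^{-j}$ for $1\le j\le4$ on the open ball of radius $r/4$ about $y$. Then
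$$
\bigl|\E\phi(y+X)-\phi(y)-\tfrac12\Delta\phi(y)\bigr|\le cM\kappa r^{-3}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal R(z)$ be the remainder after the Taylor polynomial of degree two for $\phi(y+z)$. The left side equals $|\E\mathcal R(X)|$. For every $z$,
$$
|\mathcal R(z)|\le cM|z|^3r^{-3},\qquad
\bigl|\mathcal R(z)-\tfrac16\langle z^{\otimes3},\nabla^3\phi(y)\rangle\bigr|\le cM|z|^4r^{-4}.
$$
For $|z|<r/4$ this is Taylor's theorem, and otherwise we bound each term separately. Use the second inequality on $J_0$ and the first on $J_0^c$, and apply \eqref{eq.moments}.
\end{proof}

\subsection{The cubic sum}

Keep the assumptions of Section~\ref{sec.energy}. Let $\ell>R_0^2$ and $0\le m\le\ell$ be integers, and write
$$
t_k:=\ell+m-k,\qquad r_k:=r(S_k).
$$
The bound \eqref{eq.occupation} remains valid for $\#\{k<\tau\wedge m:r_k\le R\}$, because $m\le R^2$ when $R\ge\sqrt\ell$. Dyadic summation gives, for $R\ge R_0$,
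\begin{equation}
\label{eq.sums}
\E_y\sum_{k<\tau\wedge m}r_k^{-3}\one_{\{r_k>R\}}\le\frac cR,
\qquad
\E_y\sum_{k<\tau\wedge m}r_k^{-1}\one_{\{R_0<r_k\le R\}}\le cR.
\end{equation}

\begin{lemma}[Cubic Sum]
\label{lem.cubic}
For $g$ as in \eqref{eq.g}, $R\ge R_0$, and $y\in C$,
$$
\Bigl|\E_y\sum_{k<\tau\wedge m}g(t_k-1,S_k)\one_{\{r_k>R\}}\Bigr|\le c\,\ell^{-1/2}.
$$
\end{lemma}

\begin{proof}
We may assume $R<\sqrt\ell$, since otherwise the sum is zero. Let $M$ be the supremum of the left side over $y$ and $m\le\ell$. It is finite by \eqref{eq.uderiv}. Put $\sigma:=m\wedge\inf\{k:r_k\le R\}$, so that $\sigma\le\tau$.

On $\{k<\sigma\}$, apply Lemma~\ref{lem.step} to $w(t_k-1,\cdot)$. Its hypotheses follow from Lemmas~\ref{lem.wderiv} and~\ref{lem.depth}(b). Expanding also in time and using $d\le\kappa$, we obtain
$$
\E_y[w(t_{k+1},S_{k+1})\mid\mathcal F_k]-w(t_k,S_k)
=-g(t_k-1,S_k)+O\bigl(\kappa\ell^{-1/2}r_k^{-3}\bigr).
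$$
Sum over $k<\sigma$. By Lemma~\ref{lem.potential} and \eqref{eq.sums}, these indices contribute at most $c\ell^{-1/2}(1+\kappa/R)\le c\ell^{-1/2}$.

On $\{\sigma<m\}$ we have $\varrho(S_\sigma)\le R$. Each of the next $\lceil R^2\rceil$ terms is at most $c\ell^{-1/2}R^{-2}$ in absolute value, by \eqref{eq.uderiv}. By Lemma~\ref{lem.exit}, the walk survives these steps with conditional probability at most $7/8$. The strong Markov property bounds the contribution of all later terms by $7M/8$. Hence $M\le\frac78M+c\ell^{-1/2}$.
\end{proof}

\subsection{The window estimate}

\begin{proposition}[One Window]
\label{prop.window}
Let $C$ be any open convex set other than $\R^d$, and let $u$ be given by \eqref{eq.u}. For $y\in C$ and integers $\ell>R_0^2$ and $0\le m\le\ell$,
$$
\bigl|\E_y[u(\ell,S_m);\,\tau>m]-u(\ell+m,y)\bigr|\le c\,\kappa\,\ell^{-1/2}.
$$
\end{proposition}

\begin{proof}
Exhaust $C$ by an increasing sequence of bounded smooth convex domains. A compact path in $C$ eventually lies in these domains, so both terms converge by monotone convergence. We may therefore assume that $C$ is bounded and smooth.

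Put $\lambda:=\ell^{-1/2}$ and $U_k:=u(t_k,S_k)\one_{\{\tau>k\}}$. Let $M\le1$ be the supremum of $|\E_yU_m-U_0|$ over $y$ and $m\le\ell$. Set $\sigma:=m\wedge\inf\{k:r_k\le R_0\}$.

For $k<\sigma$, let $\mathcal R_k(z)$ be the remainder after the Taylor polynomial of degree two for $u(t_k-1,S_k+z)$. The function $u$ vanishes outside $C$, and $|\partial_t^2u|\le d\|\nabla^4u\|$ in $C$. Thus
\begin{equation}
\label{eq.increment}
\E_y[U_{k+1}-U_k\mid\mathcal F_k]=\int\mathcal R_k(z)\,\P(X\in dz)+O(d\lambda r_k^{-3}).
\end{equation}
By \eqref{eq.sums}, the last terms have total expectation $O(\lambda)$. Use \eqref{eq.uderiv} for $|z|<r_k/4$, and also the global Lipschitz bound of Lemma~\ref{lem.gradient} for larger $z$. This gives, for all $z$,
$$
|\mathcal R_k(z)|\le c\lambda|z|^2r_k^{-1},\qquad
\bigl|\mathcal R_k(z)-\tfrac16\langle z^{\otimes3},\nabla^3u(t_k-1,S_k)\rangle\bigr|\le c\lambda|z|^4r_k^{-3}.
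$$
For steps in $J_j$, apply the first bound when $r_k\le R_j$ and the second when $r_k>R_j$. The first case does not occur for $j=0$. By \eqref{eq.sums} and \eqref{eq.moments}, the resulting errors sum to at most
$$
c\lambda\Bigl(\sum_{j\ge1}R_j\E[|X|^2;J_j]+\sum_{j\ge0}R_j^{-1}\E[|X|^4;J_j]\Bigr)\le c\lambda\kappa .
$$
What remains of the sum of \eqref{eq.increment} is
$$
\frac16\sum_{j\ge0}\E_y\sum_{k<\sigma}\langle\Theta_j,\nabla^3u(t_k-1,S_k)\rangle\one_{\{r_k>R_j\}}.
$$
Write the inner sum as the sum over $k<\tau\wedge m$ minus the sum over $\sigma\le k<\tau\wedge m$. Lemma~\ref{lem.cubic} and the strong Markov property bound the $j$th term by $c\lambda\|\Theta_j\|$. By \eqref{eq.moments}, we conclude that
$$
|\E_yU_\sigma-U_0|\le c\lambda\kappa .
$$

It remains to continue from $\sigma$ on the event $\{\sigma<\tau\wedge m\}$, where $\varrho(S_\sigma)\le R_0$. Off this event, $U_m=U_\sigma$. Put $\sigma':=m\wedge(\sigma+\lceil R_0^2\rceil)$, and let $\xi$ be given by Lemma~\ref{lem.depth}(c) at $S_\sigma$. Lemma~\ref{lem.gradient} gives $0\le U_\sigma\le3\lambda R_0$ and
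$$
0\le\E_y[U_{\sigma'}\mid\mathcal F_\sigma]
\le3\lambda\,\E_y\bigl[(R_0+\langle\xi,S_{\sigma'}-S_\sigma\rangle)_+\mid\mathcal F_\sigma\bigr]
\le c\lambda R_0.
$$
Lemma~\ref{lem.exit} and the strong Markov property give $|\E_y[U_m-U_{\sigma'}\mid\mathcal F_\sigma]|\le7M/8$. Therefore $M\le\frac78M+c\lambda\kappa$.
\end{proof}

\section{Summation over windows}
\label{sec.sum}

From now on, $C$, $x$, and $A$ are as in Theorem~\ref{thm.main}. The bound of Proposition~\ref{prop.window} grows as the remaining time $\ell$ shrinks. We apply it only to paths that come close to the boundary, and Lemma~\ref{lem.exit} relates the probability of such paths to the law of $\tau$. Define
$$
\omega_\ell(m):=\sum_{j\ge0}2^{-j/2}\,\P_x\bigl(|\tau-m|\le2^{j+1}\ell\bigr),
$$
which is nondecreasing in $\ell$. For $t>0$, put
$$
h(t,y):=\P_y(B_t\in A),\qquad v(t,y):=\P_y(T\le t,\ B_t\in A).
$$
Then $v=h-u$, where $u$ is given by \eqref{eq.u} with $f=\one_A$. Outside $C$ we have $v=h$.

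Extend $v$ by zero to $t\le0$. By the strong Markov property, the extension has the space-time mean value property on $\R\times C$, so it is caloric there. Lemma~\ref{lem.deriv} gives $\|\nabla^jv(t,y)\|\le c\varrho(y)^{-j}$ for all $t$ and $1\le j\le4$. Lemma~\ref{lem.step} and an expansion in time now yield
\begin{equation}
\label{eq.vstep}
|\E v(t-1,y+X)-v(t,y)|\le c\kappa\varrho(y)^{-3}\qquad\text{if }\varrho(y)\ge R_0.
\end{equation}

\begin{proposition}[Smoothed Comparison]
\label{prop.smoothed}
For integers $\ell>R_0^2$ and $m\ge0$, and $n:=m+\ell$,
$$
\bigl|\E_xv(n-\tau\wedge m,S_{\tau\wedge m})-v(n,x)\bigr|\le c\,\kappa\,\ell^{-1/2}\omega_\ell(m).
$$
\end{proposition}

\begin{proof}
Put $V_k:=v(n-\tau\wedge k,S_{\tau\wedge k})$, $\ell_i:=2^i\ell$, and $k_i:=n-\ell_i$. The windows
$$
I_i:=\{k\ge0:\ell_i<n-k\le2\ell_i\},\qquad i\ge0,
$$
partition $\{0,\ldots,m-1\}$. For nonempty $I_i$, let $\sigma_i$ be the first $k\in I_i$ such that $k<\tau$ and $\varrho(S_k)\le\sqrt{\ell_i}$. If there is none, put $\sigma_i:=k_i$.

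First consider the increments $V_{k+1}-V_k$ with $k\in I_i$ and $k<\sigma_i\wedge\tau$. Group them according to the index $j\ge i$ for which $\ell_j<\varrho(S_k)^2\le2\ell_j$. For a given $j$, only indices $k<m$ with $n-k\le2\ell_j$ occur, and there are at most $2\ell_j$ of them. For each such $k$, \eqref{eq.kill} gives
$$
\P_x\bigl(\tau>k,\ \varrho(S_k)^2\le2\ell_j\bigr)\le8\,\P_x(|\tau-m|\le2\ell_j).
$$
By \eqref{eq.vstep}, all these increments together contribute at most
$$
c\kappa\sum_{j\ge0}\ell_j\,\ell_j^{-3/2}\,\P_x(|\tau-m|\le2\ell_j)=c\kappa\,\ell^{-1/2}\omega_\ell(m).
$$

Next consider $V_{k_i}-V_{\sigma_i}$ on $\{\sigma_i<k_i\}$. Condition on $\mathcal F_{\sigma_i}$ and use $v=h-u$. Since $k_i-\sigma_i\le\ell_i$, Proposition~\ref{prop.window} bounds the expected increment of $u$ by $c\kappa\ell_i^{-1/2}$. For every stopping time $\theta\le k_i$, Theorem~\ref{thm.static} gives
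$$
|h(n-\theta,S_\theta)-\P_x(S_n\in A\mid\mathcal F_\theta)|\le c\kappa\ell_i^{-1/2}.
$$
Applying this at $\theta=\sigma_i$ and at $\theta=\tau\wedge k_i$ gives the same bound for the expected increment of $h$. Finally, Lemma~\ref{lem.exit} and the strong Markov property imply
$$
\P_x(\sigma_i<k_i)\le8\,\P_x(\sigma_i<k_i,\ \tau\le\sigma_i+\ell_i)\le8\,\P_x(|\tau-m|\le2\ell_i).
$$
Summing over $i$ completes the proof.
\end{proof}

\section{Proof of the main theorem}
\label{sec.proof}

We first treat $A=\R^d$, which gives control of $\omega_\ell$. We then return to Proposition~\ref{prop.smoothed} with a general terminal set.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Integrating Lemma~\ref{lem.density} gives \eqref{eq.Lambda} with the constant $3\sqrt d$ for bounded smooth domains. The exhaustion used in Proposition~\ref{prop.window} extends it to every $C$.

Let $K\ge2$ be a universal integer, to be chosen below. Until then, the constants $c$ do not depend on $K$. Put
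$$
\ell:=\lceil K^2R_0^2\rceil,\qquad L:=K\ell,\qquad\delta:=\sqrt{\Lambda L},
$$
and define
$$
F(m):=\P_x(\tau>m),\qquad G(t):=\P_x(T>t),\qquad
W(m):=\E_x\bigl[\P_{S_m}(T>\ell);\,\tau>m\bigr].
$$

\emph{Step 1: removing the smoothing.}
Proposition~\ref{prop.smoothed} with $A=\R^d$ gives
\begin{equation}
\label{eq.W}
|W(m)-G(m+\ell)|\le cK^{-1}\omega_L(m).
\end{equation}
Since $F\ge W$ and $\ell\le L$, it follows that
\begin{equation}
\label{eq.lower}
F(m)\ge G(m+L)-cK^{-1}\omega_L(m).
\end{equation}
For the other direction, write $F(m)-W(m)=\E_x[\P_{S_m}(T\le\ell);\,\tau>m]$. By \eqref{eq.kill}, the event $\{\varrho(S_m)^2\le L\}$ contributes at most $8(F(m)-F(m+L))$. Lemma~\ref{lem.depth}(d) gives $\P_y(T\le\ell)\le16\ell/\varrho(y)^2$. Using \eqref{eq.kill} again, the events $\{2^jL<\varrho(S_m)^2\le2^{j+1}L\}$ together contribute at most
$$
\sum_{j\ge0}\frac{128\ell}{2^jL}\,\P_x(m<\tau\le m+2^{j+1}L)\le cK^{-1}\omega_L(m).
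$$
Combine these bounds with \eqref{eq.W} and $G(m+\ell)\le G(m)$ to obtain
\begin{equation}
\label{eq.upper}
F(m+L)\le\tfrac78F(m)+\tfrac18G(m)+cK^{-1}\omega_L(m).
\end{equation}

\emph{Step 2: the law of the exit time.}
Fix an integer $N\ge1$, write $\bar m:=m\wedge N$, and set
$$
\mathcal D:=\sup_{m\ge1}\sqrt{\bar m}\,|F(m)-G(m)|\le\sqrt N .
$$
Let $m\ge100L$. For integers $1\le t\le m/2$, we have $\P_x(|\tau-m|\le t)=F(m-t-1)-F(m+t)$. Replacing $F$ by $G$ and using \eqref{eq.Lambda} gives
$$
\P_x(|\tau-m|\le t)\le c\Bigl(\min\Bigl\{1,\frac{\Lambda t}m\Bigr\}+\frac{\mathcal D}{\sqrt{\bar m}}\Bigr).
$$
This also holds for $t>m/2$, because $\Lambda\ge1$. Since $\sum_{j\ge0}2^{-j/2}\min\{1,2^ja\}\le c\sqrt a$ for all $a>0$,
\begin{equation}
\label{eq.omega}
\omega_L(m)\le\frac{c(\delta+\mathcal D)}{\sqrt{\bar m}}.
\end{equation}
Also, \eqref{eq.Lambda} gives
\begin{equation}
\label{eq.G}
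G(m)-G(m+L)\le\min\{1,\Lambda L/m\}\le\delta/\sqrt m.
\end{equation}
Substituting \eqref{eq.omega} and \eqref{eq.G} into \eqref{eq.lower} and \eqref{eq.upper}, we find
$$
\begin{aligned}
\sqrt{\bar m}\,\bigl(G(m)-F(m)\bigr)&\le\delta+cK^{-1}(\delta+\mathcal D),\\
\sqrt{\bar m}\,\bigl(F(m+L)-G(m+L)\bigr)&\le\tfrac78\mathcal D+\delta+cK^{-1}(\delta+\mathcal D).
\end{aligned}
$$
Here $(m+L)\wedge N\le1.01\,\bar m$. Indices $m\le101L$ contribute at most $11\delta$ to $\mathcal D$. Consequently,
$$
\mathcal D\le\bigl(0.9+cK^{-1}\bigr)\mathcal D+c\delta .
$$
Choose $K$ so that $cK^{-1}\le1/20$. Then $\mathcal D\le c\delta$ for every $N$. Letting $N\to\infty$, we obtain
\begin{equation}
\label{eq.final}
|F(m)-G(m)|+\omega_L(m)\le\frac{c\delta}{\sqrt m}\qquad(m\ge100L).
\end{equation}
With $K$ fixed, we have $\delta\le c\kappa\sqrt\Lambda$.

\emph{Step 3: the terminal set.}
If $n<101L$, the assertion is trivial for a sufficiently large $C_0$. Otherwise put $m:=n-\ell\ge100L$. Since $v=h$ outside $C$,
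\begin{equation}
\label{eq.split}
\E_xv(n-\tau\wedge m,S_{\tau\wedge m})
=\E_x[h(n-\tau,S_\tau);\,\tau\le m]+\E_x[v(\ell,S_m);\,\tau>m].
\end{equation}
By Proposition~\ref{prop.smoothed} and \eqref{eq.final}, the left side is $v(n,x)+O(\delta/\sqrt n)$. By Theorem~\ref{thm.static}, the first term on the right differs from $\P_x(\tau\le m,\ S_n\in A)$ by at most
$$
c\kappa\,\E_x[(n-\tau)^{-1/2};\,\tau\le m]\le c\kappa\,\ell^{-1/2}\omega_\ell(m)\le c\delta/\sqrt n .
$$
The second term lies between $0$ and $F(m)-W(m)$. It is $O(\delta/\sqrt n)$ by \eqref{eq.W}, \eqref{eq.G}, and \eqref{eq.final}. Finally, $\P_x(m<\tau\le n)\le\omega_L(m)\le c\delta/\sqrt n$. Thus \eqref{eq.split} yields
$$
\bigl|\P_x(\tau\le n,\ S_n\in A)-\P_x(T\le n,\ B_n\in A)\bigr|\le c\kappa\sqrt{\Lambda/n}.
$$
Subtracting these probabilities from $\P_x(S_n\in A)$ and $\P_x(B_n\in A)$, and applying Theorem~\ref{thm.static} once more, proves the theorem.
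\end{proof}

\begin{thebibliography}{Gob00}

\bibitem[Ben03]{Ben03} V.~Bentkus. On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113 (2003), 385--402.

\bibitem[Bor73]{Bor73} A.~A. Borovkov. On the rate of convergence for the invariance principle. \emph{Theory Probab. Appl.} 18 (1973).

\bibitem[Bor75]{Bor75} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).

\bibitem[DW15]{DW15} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015).

\bibitem[Ein89]{Ein89} U.~Einmahl. Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. \emph{J. Multivariate Anal.} 28 (1989).

\bibitem[Gob00]{Gob00} E.~Gobet. Weak approximation of killed diffusion using Euler schemes. \emph{Stochastic Process. Appl.} 87 (2000).

\bibitem[Gor75]{Gor75} V.~V. Gorodetskii. On the rate of convergence for the multidimensional invariance principle. \emph{Theory Probab. Appl.} 20 (1975).

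\bibitem[Gri85]{Gri85} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem[Kad64]{Kad64} J.~Kadlec. On the regularity of the solution of the Poisson problem on a domain with boundary locally similar to the boundary of a convex open set. \emph{Czechoslovak Math. J.} 14 (1964).

\bibitem[Lin26]{Lin26} Z.~Ling. The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195, 2026.

\bibitem[Nag70]{Nag70} S.~V. Nagaev. On the speed of convergence in a boundary problem. I, II. \emph{Theory Probab. Appl.} 15 (1970).

\bibitem[Sak74]{Sak74} A.~I. Sakhanenko. On the speed of convergence in a boundary problem. \emph{Theory Probab. Appl.} 19 (1974).

\bibitem[Zai98]{Zai98} A.~Yu. Zaitsev. Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Statist.} 2 (1998).

\bibitem[Zhi26]{Zhi26} M.~Zhilova. Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106, 2026.

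\end{thebibliography}

\end{document}
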